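\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\SS{\mathfrak{S}}
\def\N{\mathrm{N}}
\def\S{\mathrm{S}}
\def\E{\mathrm{E}}
\def\Z{\mathrm{Z}}
\def\R{\mathbb{R}}
\def\Ex{\mathbb{E}}
\def\cF{\mathcal{F}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\nest}{ne}
\DeclareMathOperator{\mah}{mah}
\DeclareMathOperator{\test}{test}

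\begin{document}

\title[Undecidability for Mahonian statistics]{An undecidability theorem for Mahonian statistics and a counterexample to positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Most known Mahonian permutation statistics are linear combinations of vincular patterns, and Babson and Steingr\'imsson began to classify them on this basis. In this paper we show that no algorithm decides whether a sum of vincular patterns is Mahonian. This holds even for sums that differ from the major index only by consecutive patterns, and it holds for the Euler--Mahonian property too. It follows that no test of computable length certifies such a sum to be Mahonian, and that the number of Mahonian sums of patterns of length at most $d$ is not a computable function of $d$. Finally, we construct a Mahonian combination of patterns that equals no nonnegative combination of patterns of any length, even if patterns may be anchored at the ends of the permutation. These results give negative answers to two recent questions of Babson and Steingr\'imsson.
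\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A recurring theme in the combinatorics of permutations is that statistics with unrelated definitions turn out to share a distribution. The prototype is MacMahon's theorem \cite{Mac} that the major index $\maj$ is distributed like the inversion number $\inv$, and any statistic with this distribution is called \emph{Mahonian}. Many more have been found, often through the weighted Motzkin paths, or histories, of Viennot's theory of orthogonal polynomials \cite{Vie}; see for instance \cite{FZ90,SS,CSZ}. A recent example is the work of Chen and Fu \cite{CF}, who used an involution on Laguerre histories to obtain seven apparently new ones, such as $\inv(\pi)+2\pi(n)-n-1$. Behind all these discoveries lies the problem of describing the Mahonian statistics once and for all.

Babson and Steingr\'imsson \cite{BS} made this problem precise. They introduced vincular patterns and observed that nearly every known Mahonian statistic is a \emph{pattern sum}, that is, it counts the occurrences of the patterns in a finite list (precise definitions are in Section~\ref{sec:prelim}). For each $d$, only finitely many sums of patterns of length at most $d$ are Mahonian. For $d=3$ there are fourteen up to symmetry, the last cases having been settled by Foata and Zeilberger \cite{FZ01}.

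The subject was recently taken further in \cite{BS26}. There, real coefficients are allowed, and a family of combinations of patterns of length at most three is shown to contain exactly $65$ Mahonian functions. Within this family it suffices to test permutations of length at most five. Moreover, all $65$ functions can be rewritten with nonnegative coefficients, if one admits patterns of length four and \emph{anchored} patterns, which are tied to an end of the permutation. For $d=4$, the same paper reports $1327$ further symmetry classes of pattern sums that pass all tests through length nine, the last observed failure being at length seven. Its authors are led to two questions, which we paraphrase as follows.
\begin{itemize}
\item Is there an explicit length, depending on $d$, up to which it suffices to test a sum of patterns of length at most $d$ in order to know that it is Mahonian?
\item Can the negative coefficients in a Mahonian combination of patterns always be removed by using anchored patterns and longer patterns?
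\end{itemize}

We answer both in the negative. Our main result, Theorem~\ref{thm:main}, attaches to each two-counter machine a pattern sum that is Mahonian exactly when the machine does not halt. It has the following consequence.

\begin{theorem}\label{thm:undec}
No algorithm decides whether a given pattern sum $F$ is Mahonian, and none decides whether $(\des,F)$ is Euler--Mahonian. Both problems are $\Pi^0_1$-complete. This remains true if every pattern in $F$ has at most one gap and $F-\maj$ is a combination of consecutive patterns with coefficients $\pm1$.
\end{theorem}

Thus the classification, although finite for each $d$, cannot be carried out by any uniform method. To state this precisely, let $\mah(d)$ be the number of distinct Mahonian statistics that are sums of patterns of length at most $d$. Let $\test(d)$ be the least $n$ such that every such sum having the Mahonian distribution in all lengths up to $n$ is Mahonian.

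\begin{corollary}\label{coro:class}
The numbers $\test(d)$ and $\mah(d)$ are finite, and the following hold.
\begin{enumerate}
\item No computable function is an upper bound for $\test(d)$.
\item The function $\mah(d)$ is not computable.
\item If \textup{ZFC} is consistent, then some pattern sum is Mahonian but cannot be proved to be Mahonian in \textup{ZFC}.
\end{enumerate}
\end{corollary}

The second question is settled by a separate and explicit construction.

\begin{theorem}\label{thm:neg}
There is a Mahonian statistic that is an integer combination of open and anchored patterns of length at most nine, but is not a nonnegative real combination of open and anchored patterns of any lengths.
\end{theorem}

The closest precedent for Theorem~\ref{thm:undec} is due to Garrabrant and Pak \cite{GP}. By encoding automata in forbidden classical patterns, they showed that it is undecidable whether two avoidance sequences agree modulo $2$. Our setting is different in two ways: one of the two distributions is fixed in advance, and no permutation may be forbidden. All the permutations that encode faulty computations must therefore cancel exactly, for each value of the statistic. We achieve this with a signed count that vanishes when a lattice path drops below the axis, applied both to a path and to its mirror image.

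Three of our tools come from earlier work. Switching between interchangeable blocks of a permutation is used in \cite{GP}. Integral operators were applied to consecutive patterns by Ehrenborg, Kitaev and Perry \cite{EKP}. Adding bits modulo $2$ along locally defined paths is the device behind Kari's theorem on reversible cellular automata \cite{Kari}.

Section~\ref{sec:prelim} collects the definitions concerning patterns and counter machines. In Section~\ref{sec:construction} we construct the pattern sum of a machine and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:undec} and Corollary~\ref{coro:class} are deduced in Section~\ref{sec:app}. Section~\ref{sec:neg}, which is independent of Sections~\ref{sec:construction} and~\ref{sec:app}, contains the proof of Theorem~\ref{thm:neg}.

\section{Background and Preliminaries}\label{sec:prelim}

Let $\SS_n$ be the set of permutations $\pi=\pi(1)\cdots\pi(n)$ of $[n]=\{1,\ldots,n\}$. A \emph{descent} of $\pi$ is an index $i$ with $\pi(i)>\pi(i+1)$. The number of descents is $\des(\pi)$ and their sum is $\maj(\pi)$. Put $[j]_q=1+q+\cdots+q^{j-1}$ and $[n]_q!=[1]_q\cdots[n]_q$. A statistic $F$ is \emph{Mahonian} if
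\[
\sum_{\pi\in\SS_n}q^{F(\pi)}=[n]_q!\qquad\text{for all } n\ge1 .
\]
The pair $(\des,F)$ is \emph{Euler--Mahonian} if it is equidistributed with $(\des,\maj)$ on every $\SS_n$.

The \emph{pattern} of a word of distinct real numbers is the permutation whose letters are in the same relative order, and we evaluate statistics on such words through their patterns. A \emph{window} is a set of consecutive positions. We write $\chi(P)$ for the indicator of a statement $P$.

\begin{Def}
A \emph{vincular pattern} of length $d\ge1$ is a permutation $p\in\SS_d$ in which some pairs of neighboring letters are declared adjacent. The other neighboring pairs are its \emph{gaps}, and a pattern without gaps is \emph{consecutive}. An \emph{occurrence} in $\pi\in\SS_n$ is a set of positions $i_1<\cdots<i_d$ such that $\pi(i_1)\cdots\pi(i_d)$ has pattern $p$, and $i_{j+1}=i_j+1$ whenever $p(j)$ and $p(j+1)$ are declared adjacent. An \emph{anchored} pattern requires in addition that $i_1=1$, or $i_d=n$, or both. A pattern with no such requirement is \emph{open}.

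We identify a pattern with the statistic that counts its occurrences. A \emph{pattern sum} is a finite sum of open patterns, repetitions being allowed.
\end{Def}

Adjacent letters are underlined, so that for example
\[
\maj=1\underline{32}+2\underline{31}+3\underline{21}+\underline{21}.
\]
All linear combinations of patterns in this paper are finite. Every anchored pattern is an integer combination of open ones: to impose $i_1=1$, subtract the occurrences that can be extended by an adjacent letter on the left, and similarly for $i_d=n$.

A \emph{Motzkin path} is a word in the steps $\N$ (up), $\S$ (down) and $\E$ (level) that starts and ends at height $0$ and never goes below it. We read these steps as operations on a counter, and add a fourth operation $\Z$, which checks that the counter is zero. Accordingly, a word over $\{\N,\S,\E,\Z\}$ is \emph{balanced} if each of its maximal factors without $\Z$ is a Motzkin path.

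\begin{Def}
A \emph{machine} $M$ is a directed graph on the vertex set $[m]$, where $m\ge2$, with no multiple edges, no edge into $1$ and no edge out of $m$. Each edge is labeled by an ordered pair of operations from $\{\N,\S,\E,\Z\}$. A \emph{route} is a walk from $1$ to $m$, and its \emph{length} is its number of edges. A route is \emph{accepting} if the first components of its labels form a balanced word, and so do the second components.
\end{Def}

We use Minsky's theorem \cite[Chap.~14]{Min} in the following form.

\begin{theorem}[Minsky]\label{thm:minsky}
From a Turing machine $T$ one can compute a machine $M$ that has an accepting route if and only if $T$ halts on the empty input.
\end{theorem}

Indeed, Minsky simulates $T$ by a program with two counters, which may be taken to start at zero. An increment becomes an edge with the operation $\N$, and a conditional decrement becomes two edges with the operations $\Z$ and $\S$; the other counter receives $\E$. We then add a fresh starting vertex, add loops that can empty both counters after the program halts, and subdivide multiple edges using the label $(\E,\E)$.

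\section{A pattern sum attached to a counter machine}\label{sec:construction}

Throughout this section we fix a machine $M$ with $m$ vertices.

\subsection{A signed count of Motzkin paths}

For $A=(x,y,u,v,z)$ and $A'=(x',y',u',v',z')$ in $\R^5$, define
\begin{align*}
K_\Z(A,A')&=1,\\
K_\E(A,A')&=\chi(x<x')\,\chi(y<y'),\\
K_\N(A,A')&=K_\E(A,A')\,\chi(z'<x'),\\
K_\S(A,A')&=K_\E(A,A')\,\chi(z'<y')\,\bigl(\chi(u'<x)\chi(v'<y')-\chi(u'<x')\chi(v'<y)\bigr).
\end{align*}
Let $o\mapsto\bar o$ exchange $\N$ with $\S$ and fix $\E$ and $\Z$. Write a vector $X\in\R^{20}$ as $(X^1,X^2,X^3,X^4)$ with $X^j\in\R^5$. For an edge $e$ of $M$ with label $(o,o')$, put
\[
K_e(X,Y)=K_o(X^1,Y^1)\,K_{\bar o}(Y^2,X^2)\,K_{o'}(X^3,Y^3)\,K_{\bar o'}(Y^4,X^4).
\]
This number lies in $\{-1,0,1\}$ and depends only on the relative order of the $40$ coordinates.

\begin{lemma}\label{lem:kernel}
Let $w=e_1\cdots e_L$ be a route. Let $X_0,\ldots,X_L$ be random vectors in $\R^{20}$, all of whose coordinates are independent and have the same continuous distribution function. Then
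\[
W(w):=\Ex\prod_{i=1}^L K_{e_i}(X_{i-1},X_i)
\]
is positive if $w$ is accepting, and is zero otherwise.
\end{lemma}

\begin{proof}
Only relative orders matter, so we may assume that the coordinates are uniform on $[0,1]$. For a word $\mathbf{o}=o_1\cdots o_L$ of operations, let
\[
I(\mathbf{o})=\Ex\prod_{i=1}^LK_{o_i}(A_{i-1},A_i),
\]
where $A_0,\ldots,A_L$ are independent and uniform on $[0,1]^5$. The last three coordinates of $A_i$ occur in the $i$-th factor only. Integrating them out turns $K_\N$ into $x'K_\E$ and $K_\S$ into $y'(xy'-x'y)K_\E$. Hence $I(\mathbf{o})$ is the integral over $[0,1]^2$ of $T_{o_L}\cdots T_{o_1}1$, where $T_o$ multiplies a function of $(x,y)$ by the resulting kernel, integrates over $(x,y)$, and renames $(x',y')$ as $(x,y)$. Direct integration gives
\begin{align*}
T_\Z\,x^ay^b&=\frac{1}{(a+1)(b+1)}, &
T_\E\,x^ay^b&=\frac{x^{a+1}y^{b+1}}{(a+1)(b+1)},\\
T_\N\,x^ay^b&=\frac{x^{a+2}y^{b+1}}{(a+1)(b+1)}, &
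T_\S\,x^ay^b&=\frac{(a-b)\,x^{a+2}y^{b+3}}{(a+1)(a+2)(b+1)(b+2)}.
\end{align*}
So at every stage we have a multiple of a monomial $x^ay^b$. The difference $a-b$ starts at $0$, is raised by $\N$, lowered by $\S$, kept by $\E$, and reset to $0$ by $\Z$. The coefficient stays positive unless a step $\S$ is taken when $a-b=0$, and then it becomes zero. Therefore $I(\mathbf{o})\ge0$, with strict inequality if and only if no maximal $\Z$-free factor of $\mathbf{o}$, started at height $0$, goes below the axis.

Let $\mathbf{o}^*=\bar o_L\cdots\bar o_1$ be the mirror image of $\mathbf{o}$. A path and its mirror image, both started at height $0$, end at opposite heights. They therefore both stay weakly above the axis if and only if the path is a Motzkin path. Thus $I(\mathbf{o})I(\mathbf{o}^*)$ is positive for balanced $\mathbf{o}$ and is zero otherwise. Finally, if $\mathbf{o}_1$ and $\mathbf{o}_2$ are the two words read along $w$, independence gives $W(w)=I(\mathbf{o}_1)I(\mathbf{o}_1^*)I(\mathbf{o}_2)I(\mathbf{o}_2^*)$.
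\end{proof}

\subsection{The statistic \texorpdfstring{$F_M$}{F(M)}}

Put $k=3m+20$. For $\lambda\in\{0,1,\ldots,m\}$ and $\delta,\sigma,\tau\in\{0,1\}$, consider the set
\[
\{4,7,10,\ldots,k-1\}\ \cup\ \{8+\sigma,\ 14+\tau,\ 17+3\lambda\}\ \cup\
\begin{cases}\{5,6\},&\text{if }\delta=0,\\ \{11\},&\text{if }\delta=1.\end{cases}
\]
Let $\beta=\beta(\lambda,\delta,\sigma,\tau)\in\SS_k$ be the layered permutation with this descent set, that is, the one in which each maximal decreasing run lies entirely below the next. We call these permutations the \emph{brick patterns}. They are pairwise distinct. Each begins with $1$ and ends with $k,k-1$, since $k-1$ is a descent while $1$ and $k-2$ are not. Because $5+6=11$, there are constants $D$ and $D'$, depending only on $m$, such that
\begin{equation}\label{eq:brick}
\des(\beta)=D-\delta,\qquad \maj(\beta)=D'+3\lambda+\sigma+\tau .
\end{equation}

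\begin{Def}
A \emph{brick} of $\pi$ is a window on which $\pi$ has a brick pattern $\beta(\lambda,\delta,\sigma,\tau)$. We call $\lambda$ its \emph{label}, $\delta$ its \emph{tuning bit}, and $\sigma,\tau$ its \emph{spins}.
\end{Def}

\begin{lemma}\label{lem:brick}
Two distinct bricks of $\pi$ share at most one position. If the letters of one brick are rearranged into another brick pattern, then its first and last letters, the set of bricks, and the letters of every other brick remain unchanged.
\end{lemma}

\begin{proof}
Number the positions of one brick $1,\ldots,k$, and suppose that another brick starts at $j$, where $2\le j\le k-1$. Then none of $j,j+1,j+2$ is a descent. But one of them lies in $\{4,7,\ldots,k-1\}$, a contradiction.

The first letter of a brick is its smallest and the last letter is its second largest, so the rearrangement moves neither. Before and after the rearrangement, any other brick meets this one at most in an end position. The remaining claims follow.
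\end{proof}

Two windows \emph{abut} if the second begins immediately after the first ends.

\begin{Def}\label{def:link}
A \emph{cell} $C$ is a sequence of $22$ abutting bricks, of which the first has a nonzero label and the others have label $0$. The first brick is the \emph{head} of $C$, and its label is the \emph{label} of $C$. Let $X(C)\in\R^{20}$ be the vector of the first letters of bricks $2,\ldots,21$.

A \emph{link} is a pair $(C,C')$ of abutting cells such that
\begin{enumerate}
\item $M$ has an edge $e$ from the label of $C$ to the label of $C'$;
\item at each of the $43$ junctions between consecutive bricks of $CC'$, there is a descent if and only if the brick on the right has tuning bit $1$;
\item $K_e(X(C),X(C'))\neq0$.
\end{enumerate}
The number in (3) is the \emph{sign} of the link.

A \emph{chain} $\Gamma$ is a sequence of cells $C_0,\ldots,C_L$ such that each $(C_{i-1},C_i)$ is a link, $C_0$ has label $1$, and $C_L$ has label $m$. Its labels trace a route, whose length we denote by $L(\Gamma)=L$. The product of the signs of its links is $\sgn(\Gamma)$.
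\end{Def}

We now build a directed graph with two vertices $\sigma_B$ and $\tau_B$ for each brick $B$ of $\pi$. For a vertex $v$, let $s(v)\in\{0,1\}$ be the value of the corresponding spin. The arrows are as follows.
\begin{itemize}
\item[(a)] If $B$ has label $1$, then $\tau_B\to\sigma_B$.
\item[(b)] If $B$ has label $m$, then $\sigma_B\to\tau_B$.
\item[(c)] If $B$ and $B'$ abut, in this order, and the label of $B'$ is not $1$, then $\tau_{B'}\to\tau_B$.
\item[(d)] If $(C,C')$ is a link with heads $B$ and $B'$, then $\sigma_B\to\sigma_{B'}$.
\end{itemize}
Since no edge of $M$ leaves $m$, each vertex has at most one outgoing arrow. Put $\varepsilon(v)=1$ if the arrow leaving $v$ comes from a link of sign $-1$, and $\varepsilon(v)=0$ otherwise. Writing $\oplus$ for addition modulo $2$, with values in $\{0,1\}$, set
\[
\eta(v)=\begin{cases}s(v)\oplus s(v')\oplus\varepsilon(v),&\text{if } v\to v',\\ s(v),&\text{if no arrow leaves } v,\end{cases}
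\]
and define
\begin{equation}\label{eq:FM}
F_M(\pi)=\maj(\pi)+\sum_v\bigl(\eta(v)-s(v)\bigr).
\end{equation}

Let $L(M)$ be the least length of an accepting route, with $L(M)=\infty$ if there is none, and put $n(M)=22k(L(M)+1)$. Here is our main result.

\begin{theorem}\label{thm:main}
The statistic $F_M$ has the following properties.
\begin{enumerate}
\item It is a pattern sum, computable from $M$, whose patterns have length at most $44k+1$ and at most one gap. The difference $F_M-\maj$ is a combination of consecutive patterns with coefficients $\pm1$.
\item For $n<n(M)$, the pairs $(\des,F_M)$ and $(\des,\maj)$ are equidistributed on $\SS_n$.
\item If $n(M)$ is finite, then $F_M$ and $\maj$ are not equidistributed on $\SS_{n(M)}$.
\end{enumerate}
\end{theorem}

\subsection{The distribution of \texorpdfstring{$F_M$}{F(M)}}

The proof rests on two lemmas. The first shows that only chains can disturb the distribution, and the second that chains with nonaccepting routes cancel. We take $t>0$ and $0<q<1$, and put $\rho=(1-q)/(1+q)$.

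\begin{lemma}\label{lem:spin}
For every $n$,
\begin{equation}\label{eq:spin}
\sum_{\pi\in\SS_n}t^{\des(\pi)}q^{F_M(\pi)}
=\sum_{\pi\in\SS_n}t^{\des(\pi)}q^{\maj(\pi)}\prod_{\Gamma}\bigl(1+\sgn(\Gamma)\rho^{\,23L(\Gamma)+2}\bigr),
\end{equation}
where $\Gamma$ runs over the chains of $\pi$.
\end{lemma}

\begin{proof}
We first find the directed cycles of the graph. Arrows of type (c) point to the left and arrows of type (d) to the right. So a cycle contains vertices of both kinds, and hence an arrow $\tau_B\to\sigma_B$ of type (a). From $\sigma_B$ it follows arrows of type (d) until it takes one of type (b), and in doing so it traces a chain $\Gamma$. It then returns through the bricks of $\Gamma$ by arrows of type (c). It does not stop before $\tau_B$, because no edge of $M$ enters $1$. Conversely, each chain gives such a cycle. If $L=L(\Gamma)$, the cycle has $(L+1)+(22L+1)=23L+2$ vertices, and the product of $(-1)^{\varepsilon(v)}$ over them is $\sgn(\Gamma)$.

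Call two permutations equivalent if one is obtained from the other by changing the spins of some bricks. By Lemma~\ref{lem:brick}, a class contains exactly one permutation for each assignment $s$ of spins, and all its members have the same links, signs and graph. By \eqref{eq:brick}, $\des$ is constant on a class, and there is a constant $c$ such that
\[
\maj=c+\sum_v s(v),\qquad F_M=c+\sum_v\eta(v).
\]
If the graph has $r$ vertices, then $q^{\maj}$ sums to $q^c(1+q)^r$ over the class.

Now we sum $q^{F_M}$. If no arrow enters $v$, then $s(v)$ occurs in $\eta(v)$ only, and summing over $s(v)$ gives a factor $1+q$. Delete $v$ and repeat. When this stops, every remaining vertex has an incoming arrow and at most one outgoing arrow, so what remains is the disjoint union of the cycles. On the cycle of a chain $\Gamma$, with $\ell$ vertices, the map $s\mapsto\eta$ is two-to-one onto the vectors satisfying $\sum\eta(v)\equiv\sum\varepsilon(v)\pmod2$. This cycle therefore contributes
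\[
(1+q)^\ell+\sgn(\Gamma)(1-q)^\ell=(1+q)^\ell\bigl(1+\sgn(\Gamma)\rho^\ell\bigr).
\]
Thus \eqref{eq:spin} holds class by class.
\end{proof}

Fix $n$. A \emph{placement} is a pair $(J,w)$, where $w$ is a route, of length $L$ say, and $J\subseteq[n]$ is a window of size $22k(L+1)$. Let $\omega_{J,w}(\pi)=\sgn(\Gamma)$ if $\pi$ has a chain $\Gamma$ that occupies $J$ and traces $w$, and let $\omega_{J,w}(\pi)=0$ otherwise. For a set $\cF$ of placements, let $\ell(\cF)$ be the sum of $23L+2$ over its members, and put
\[
R(\cF)=\sum_{\pi\in\SS_n}t^{\des(\pi)}q^{\maj(\pi)}\prod_{(J,w)\in\cF}\omega_{J,w}(\pi).
\]
Expanding the product in \eqref{eq:spin} gives
\begin{equation}\label{eq:diff}
\sum_{\pi\in\SS_n}t^{\des(\pi)}\bigl(q^{F_M(\pi)}-q^{\maj(\pi)}\bigr)=\sum_{\cF\neq\emptyset}\rho^{\,\ell(\cF)}R(\cF).
\end{equation}

\begin{lemma}\label{lem:cancel}
Let $\cF$ be a set of placements.
\begin{enumerate}
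\item If the windows of two members of $\cF$ share more than one position, then $R(\cF)=0$.
\item If the route of some member of $\cF$ is not accepting, then $R(\cF)=0$.
\item If $\cF=\{([n],w)\}$ and $w$ is accepting, then $R(\cF)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that two chains $\Gamma,\Gamma'$ of $\pi$ share more than one position, and that $\Gamma'$ does not start before $\Gamma$. Let $B'$ be the first brick of $\Gamma'$. Its second position lies in some brick $B$ of $\Gamma$, and $B$ also contains the first or the third position of $B'$. By Lemma~\ref{lem:brick}, $B=B'$. This brick has label $1$, so it is the first brick of $\Gamma$. A cell begins at most one link, and a cell with label $m$ begins none. Hence $\Gamma=\Gamma'$, which proves (1).

For (2) and (3), fix $(J,w)\in\cF$ with $w=e_1\cdots e_L$. By (1), we may assume that the other windows of $\cF$ meet $J$ at most in its end positions. Let $U=U_1\cdots U_n$ be a word of independent uniform letters in $[0,1]$. Its pattern is uniform on $\SS_n$, so
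\[
R(\cF)=n!\,\Ex\,Y,\qquad\text{where}\quad Y=t^{\des(U)}q^{\maj(U)}\prod_{(J',w')\in\cF}\omega_{J',w'}(U).
\]
Cut $J$ into $r=22(L+1)$ windows $J_j=\{p_j+1,\ldots,p_j+k\}$, numbered from left to right. Let $V_j$ be the set of letters in $J_j$, and let $\beta_j$ be their pattern. The sets $V_j$, the patterns $\beta_j$ and the letters outside $J$ are mutually independent, and each $\beta_j$ is uniform on $\SS_k$. Let $O$ denote the data consisting of $V_1$, $V_r$ and the letters outside $J$.

We condition on $O$ and on $V_2,\ldots,V_{r-1}$, and average over the patterns. For $Y$ to be nonzero, each $\beta_j$ must be a brick pattern $\beta(\lambda_j,\delta_j,\sigma_j,\tau_j)$, with $\lambda_j$ prescribed by $w$. In that case $J_j$ begins with the smallest element of $V_j$ and ends with the second largest. The sets $V_j$ therefore decide which of $p_2,\ldots,p_r$ are descents, and Definition~\ref{def:link}(2) then prescribes $\delta_2,\ldots,\delta_r$. The bit $\delta_1$ and the $2r$ spins remain free, and each choice of these free bits has conditional probability $(k!)^{-r}$. Fix one such choice. We make three observations.
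\begin{itemize}
\item We have $\omega_{J,w}(U)=\prod_{i=1}^LK_{e_i}(X_{i-1},X_i)$, where $X_i=(\min V_{22i+2},\ldots,\min V_{22i+21})$.
\item The factor $t^{\des(U)}q^{\maj(U)}$ is determined by $O$ and the free bits. Indeed, let $j\ge2$. By \eqref{eq:brick}, the number of descents among $p_j,\ldots,p_j+k-1$ is $\delta_j+(D-\delta_j)=D$, and their sum is $Dp_j+D'+3\lambda_j+\sigma_j+\tau_j$. Neither depends on $\delta_j$. The descents within $J_1$ are determined by the free bits. All other comparisons involve only the two end letters of $J$ and letters outside $J$.
\item The factors $\omega_{J',w'}(U)$ of the other members of $\cF$ are determined by $O$, since they too involve only these letters.
\end{itemize}
Summing over the free bits, we obtain
\[
\Ex\,(Y\mid O,V_2,\ldots,V_{r-1})=g(O)\prod_{i=1}^LK_{e_i}(X_{i-1},X_i)
\]
for some bounded function $g$. The coordinates of $X_0,\ldots,X_L$ are minima of distinct sets $V_j$ with $1<j<r$. So they are independent of each other and of $O$, and they have the same continuous distribution function. Hence
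\[
R(\cF)=n!\;\Ex\,g(O)\cdot W(w).
\]
Now (2) follows from Lemma~\ref{lem:kernel}. So does (3), because in that case $g$ is a positive constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only vertices with an outgoing arrow contribute to the sum in \eqref{eq:FM}, and each contributes $-1$, $0$ or $1$. An arrow is carried by a window: a brick for types (a) and (b), two bricks for type (c), and a link for type (d). Each window carries at most one arrow, and the pattern of the window determines both the presence of the arrow and its contribution. Thus $F_M-\maj$ is a combination, with coefficients $\pm1$, of distinct consecutive patterns of lengths $k$, $2k$ and $44k$. Each of them ends with a descent.

On the other hand, $\maj(\pi)$ is the number of windows whose last two letters are decreasing, since a descent $i$ accounts for exactly $i$ of them. Put $d=44k+1$. The windows of size less than $d$ are counted by the consecutive patterns of lengths $2,\ldots,d-1$ that end with a descent, each taken once. A window of size at least $d$ is specified by its first $d-2$ and its last two positions. These windows are therefore counted by the patterns $\underline{p(1)\cdots p(d-2)}\;\,\underline{p(d-1)p(d)}$ with $p(d-1)>p(d)$. Adding $F_M-\maj$ to this expression for $\maj$ leaves all coefficients nonnegative. The construction is effective, and (1) follows.

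If $n<n(M)$, then no placement has an accepting route. By Lemma~\ref{lem:cancel}(2), the right side of \eqref{eq:diff} vanishes for all $t>0$ and $0<q<1$. This proves (2).

If $n=n(M)$, then the placements with accepting routes are the pairs $([n],w)$ with $w$ a shortest accepting route. By Lemma~\ref{lem:cancel}, the nonzero terms on the right side of \eqref{eq:diff} are those in which $\cF$ consists of one such pair, and they are positive. This proves (3).
\end{proof}

\section{Application: the classification of Mahonian statistics}\label{sec:app}

We now deduce the first two statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Each of the two properties asserts that a decidable condition holds for all $n$, so it is $\Pi^0_1$. Given a Turing machine $T$, compute $M$ by Theorem~\ref{thm:minsky}, and then $F_M$. By Theorem~\ref{thm:main}, $F_M$ is a pattern sum of the required form. If $T$ does not halt, then $(\des,F_M)$ is Euler--Mahonian, and in particular $F_M$ is Mahonian. If $T$ halts, then neither property holds. Non-halting, which is $\Pi^0_1$-complete, is thus reduced to both problems.
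\end{proof}

Different sums of patterns may define the same statistic, so to count statistics we need to recognize when this happens. A sharper bound for expressions in a normal form is given in \cite[Cor.~11 and Rem.~12]{BS26}, but the following is enough here.

\begin{lemma}\label{lem:equal}
Let $h$ be a real combination of open patterns of length at most $d$. If $h$ vanishes on $\SS_n$ for all $n\le4d$, then $h$ vanishes identically.
\end{lemma}

\begin{proof}
Write $h^2$ as a sum over pairs of occurrences, and group the pairs by the union $J$ of their position sets, so that $|J|\le2d$. The mean over $\SS_n$ of the group belonging to $J$ depends only on the sequence of sizes of the maximal windows contained in $J$. If this sequence has $b$ terms with sum $r$, then it arises from $\binom{n-r+1}{b}$ sets $J$. Hence, for $n\ge2d$, the mean of $h^2$ is a polynomial in $n$ of degree at most $2d$. It vanishes at $n=2d,\ldots,4d$, so it is zero.
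\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:class}]
A pattern of length $j$ occurs in its own underlying permutation, and the Mahonian distribution on $\SS_j$ has no value above $\binom j2$. So if a sum of patterns of length at most $d$ has the Mahonian distribution in all lengths up to $d$, then each pattern appears in it at most $\binom d2$ times. These sums form a finite set $\mathcal{C}_d$, which is computable from $d$. Hence $\mah(d)$ and $\test(d)$ are finite.

A computable upper bound for $\test(d)$ would let us decide by direct enumeration whether a pattern sum is Mahonian. This contradicts Theorem~\ref{thm:undec} and proves (1).

For $n\ge d$, let $a_n$ be the number of distinct statistics defined by those members of $\mathcal{C}_d$ that have the Mahonian distribution in all lengths up to $n$. By Lemma~\ref{lem:equal}, $a_n$ is computable from $d$ and $n$. Moreover, $a_n=\mah(d)$ if and only if $n\ge\test(d)$. If $\mah$ were computable, we could search for such an $n$, contradicting (1). This proves (2).

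For (3), let $T$ search for a contradiction in ZFC, and let $M$ be the corresponding machine. The proofs above can be carried out in ZFC, and they show that $F_M$ is Mahonian if and only if ZFC is consistent. G\"odel's second incompleteness theorem finishes the proof.
\end{proof}

\begin{remark}
The searches in \cite{BS,BS26} start by comparing means, and one might hope to certify a candidate by comparing enough moments for all $n$ at once. No number of moments computable from the candidate suffices. Indeed, let $L(M)$ be finite. Every nonzero term on the right side of \eqref{eq:diff} has $\ell(\cF)\ge23L(M)+2$, so the left side is divisible by $(1-q)^{23L(M)+2}$. Thus $F_M$ is not Mahonian, although its first $23L(M)+1$ moments agree with those of $\maj$ on every $\SS_n$. By Theorem~\ref{thm:minsky}, the finite values of $L(M)$ have no computable bound.
\end{remark}

\begin{remark}
Our patterns have length up to $132m+881$, and we have not tried to shorten them. In particular, the results above leave open the classification for $d=4$ and the value of $\test(4)$.
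\end{remark}

\section{A Mahonian statistic with no nonnegative expression}\label{sec:neg}

In this section we prove Theorem~\ref{thm:neg}. Put $(-q;q)_a=(1+q)(1+q^2)\cdots(1+q^a)$. The construction exploits the elementary identity
\begin{equation}\label{eq:jacobi}
q^{\binom{b+1}2}\prod_{i=0}^{a+b}\bigl(1+q^{\,i-b}\bigr)=2\,(-q;q)_a\,(-q;q)_b,
\end{equation}
which is familiar from the finite form of Jacobi's triple product. We shall locate its right side as a factor in the distribution of $\inv$, and replace it by the left side.

Let $v=v(1)\cdots v(2a)$ be a word with distinct letters. Its \emph{arcs} are the pairs $\{v(2i-1),v(2i)\}$ for $i\in[a]$. Two arcs $\{x<y\}$ and $\{x'<y'\}$ with $x<x'$ \emph{cross} if $x'<y<y'$, and \emph{nest} if $y'<y$. Let $\cro(v)$ and $\nest(v)$ be the numbers of crossing and nesting pairs. Let $v^-$ be the word whose $i$-th letter is the smaller element of the $i$-th arc, and set
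\[
\dom(v)=\cro(v)+2\nest(v)+\inv(v^-).
\]
This does not change when the two letters of an arc are exchanged. The next lemma rests on the classical distribution of $\cro+2\nest$ over perfect matchings; we include the short proof.

\begin{lemma}\label{lem:dom}
Let $v$ range over the arrangements of a set of $2a$ numbers in which $v(2i-1)<v(2i)$ for all $i$. Then $\sum_v q^{\dom(v)}=[2a]_q!/(-q;q)_a$.
\end{lemma}

\begin{proof}
Such an arrangement is a perfect matching together with an ordering of its arcs. The orderings contribute $[a]_q!$. In a matching, the pairs involving the arc of the largest element contribute to $\cro+2\nest$ the number of elements strictly between the ends of that arc. This number takes each of the values $0,\ldots,2a-2$ for one choice of the arc. By induction, the matchings contribute $[1]_q[3]_q\cdots[2a-1]_q$. Now use $[2i]_q=(1+q^i)[i]_q$.
\end{proof}

\begin{Def}\label{def:G}
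Call $\pi\in\SS_n$ \emph{special} if $n\ge3$ and $\pi(1)\pi(2)\pi(3)$ has pattern $132$ or $213$. Put $s_0=0$ in the first case and $s_0=1$ in the second. For special $\pi$ and $i\ge4$, the \emph{color} of the position $i$, and of the letter $\pi(i)$, is the number of $j\in[3]$ with $\pi(j)<\pi(i)$.

If $i\ge4$ and the positions $i,i+1,i+2$ have colors $1,0,0$ (resp.~$1,3,3$), we call $\{i+1,i+2\}$ a \emph{low} (resp.~\emph{high}) \emph{domino}. Distinct dominoes are disjoint. Let $a$ and $b$ be the numbers of low and high dominoes. Number all the dominoes $1,\ldots,a+b$ from left to right. Put $s_i=1$ if the letters of the $i$-th domino are decreasing, and $s_i=0$ otherwise.

For $c\in\{0,3\}$, let $v_c$ be the subword of the letters of color $c$ that lie in dominoes, and let $u_c$ be the subword of the other letters of color $c$. Let $\widehat\pi$ be obtained from $\pi$ by writing the concatenation $u_cv_c$ into the positions of color $c$, for $c=0$ and $c=3$. Define
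\begin{equation}\label{eq:G}
G(\pi)=\inv(\widehat\pi)+\sum_{c\in\{0,3\}}\bigl(\dom(v_c)-\inv(v_c)\bigr)+\binom{b+1}2+\sum_{i=0}^{a+b}(i-b)s_i .
\end{equation}
If $\pi$ is not special, let $G(\pi)=\inv(\pi)$.
\end{Def}

\begin{example}
For $\pi=376421589$ we have $s_0=0$, and the colors of the last six letters are $1,0,0,1,3,3$. Hence $a=b=1$, $v_0=21$, $v_3=89$, $(s_1,s_2)=(1,0)$ and $\widehat\pi=\pi$. We find $G(\pi)=14-1+1+0=14$.
\end{example}

\begin{proposition}\label{prop:G}
The statistic $G$ is Mahonian, and it is an integer combination of open and anchored patterns of length at most nine.
\end{proposition}

\begin{proof}
The map $\pi\mapsto\widehat\pi$ preserves the first three letters and the color of each position. Once these are fixed, it acts by a fixed permutation of the positions. So it permutes the special permutations, and it suffices to show that $G(\pi)$ and $\inv(\widehat\pi)$ are equidistributed on them.

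Call two special permutations equivalent if one is obtained from the other by rearranging the first three letters, the letters of $v_0$, and the letters of $v_3$, each within their own positions. The colors and the dominoes are constant on a class. So is
\[
C=\inv(\widehat\pi)-\inv(v_0)-\inv(v_3).
\]
Indeed, the first three letters form one inversion among themselves and a fixed number with later letters. Inversions between letters of different colors depend only on the colors of the positions. Finally, $\inv(u_cv_c)-\inv(v_c)$ depends only on $u_c$ and on the set of letters of $v_c$. Consequently $q^{\inv(\widehat\pi)}$ sums over the class to $2q^C[2a]_q!\,[2b]_q!$.

A member of the class is specified by independent choices of the sequence of arcs of $v_0$, the sequence of arcs of $v_3$, and the bits $s_0,\ldots,s_{a+b}$. By Lemma~\ref{lem:dom} and \eqref{eq:jacobi}, the sum of $q^{G(\pi)}$ over the class is
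\[
q^C\cdot\frac{[2a]_q!}{(-q;q)_a}\cdot\frac{[2b]_q!}{(-q;q)_b}\cdot q^{\binom{b+1}2}\prod_{i=0}^{a+b}\bigl(1+q^{\,i-b}\bigr)=2q^C[2a]_q!\,[2b]_q!.
\]
Hence $G$ is Mahonian.

It remains to express $G-\inv$ by patterns. For special $\pi$, the difference $\inv(\widehat\pi)-\inv(\pi)$ is the sum of $\sgn(\pi(j)-\pi(i))$ over the pairs $i<j$ of equal color with $i$ in a domino, minus the same sum over the pairs with both $i$ and $j$ in dominoes. The other terms of \eqref{eq:G} are sums over dominoes or over pairs of dominoes. Here we use that the index $i$ of a domino is the number of dominoes weakly to its left.

A domino is recognized from the first three letters and a window of size three. So $G-\inv$ is a combination of sums over at most two windows in $\{4,\ldots,n\}$, each of size at most three. Each summand is an integer determined by the order and overlap of the windows, and by the pattern that their letters form together with $\pi(1)\pi(2)\pi(3)$. Any such sum is an integer combination of anchored patterns of length at most nine.
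\end{proof}

To show that negative coefficients are unavoidable, we use the following permutations. For $a,b\ge1$, let $\pi_{a,b}\in\SS_{3a+3b+3}$ begin with the letters $2a+1$, $3a+b+3$, $3a+b+2$. It continues with the \emph{low triples}
\[
(2a+1+i,\ \ 2i,\ \ 2i-1),\qquad i=1,\ldots,a,
\]
and ends with the \emph{high triples}
\[
(3a+1+j,\ \ 3a+b+2+2j,\ \ 3a+b+3+2j),\qquad j=1,\ldots,b.
\]
The permutation in the example above is $\pi_{1,1}$. The low triples have colors $1,0,0$ and the high triples have colors $1,3,3$. Letters of equal color in different triples increase from left to right. For a statistic $f$, put
\[
\Delta f(a,b)=f(\pi_{a+1,b+1})-f(\pi_{a+1,b})-f(\pi_{a,b+1})+f(\pi_{a,b}).
\]

\begin{lemma}\label{lem:mixed}
If $p$ is an open or anchored pattern of length $d$, then $\Delta p(a,b)\ge0$ for all $a,b>d$.
\end{lemma}

\begin{proof}
Let $J$ be a set of $d$ positions of $\pi_{a,b}$. Read the low triples from left to right. For each triple that meets $J$, write down which of its three places belong to $J$, and for each maximal run of triples that miss $J$, write one star. Do the same for the high triples. The two resulting words, together with $J\cap[3]$, form the \emph{shape} of $J$.

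The shape determines the pattern of the letters in $J$, which positions of $J$ are adjacent, and whether $J$ contains the first or the last position. So it determines, independently of $a$ and $b$, whether $J$ is an occurrence of $p$.

Since $a,b>d$, each of the two words contains a star. Suppose that the first word has $j$ stars and $r$ other entries, and the second has $j'$ stars and $r'$ other entries. A set of this shape is specified by the positive lengths of the starred runs, so there are
\[
\binom{a-r-1}{j-1}\binom{b-r'-1}{j'-1}
\]
such sets. This is a nondecreasing function of $a$ times a nondecreasing function of $b$, so its mixed difference is nonnegative. Summing over the shapes of occurrences proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
By Proposition~\ref{prop:G}, it suffices to show that $G$ is not a nonnegative combination of patterns. Let $\pi=\pi_{a,b}$. Then $\widehat\pi=\pi$ and $\dom(v_0)=\dom(v_3)=0$. Apart from the inversions of $v_0$ and $v_3$, the permutation $\pi$ has
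\begin{itemize}
\item $1+6a+2(a+b)$ inversions that involve the first three letters,
\item $a(a+1)$ inversions between colors $1$ and $0$, and
\item $b(b-1)$ inversions between colors $3$ and $1$.
\end{itemize}
Moreover, $s_i=1$ exactly for $1\le i\le a$. Therefore
\[
G(\pi_{a,b})=1+a^2+9a+b^2+b+\binom{a+1}2+\binom{b+1}2-ab,
\]
and $\Delta G(a,b)=-1$ for all $a,b\ge1$. By Lemma~\ref{lem:mixed}, every nonnegative combination $f$ of open and anchored patterns satisfies $\Delta f(a,b)\ge0$ for large $a$ and $b$. Hence no such $f$ equals $G$.
\end{proof}

\begin{remark}
In \cite{BS26}, statistics are also identified under reversal, complementation $\pi\mapsto\pi^{\mathrm c}$, and the map $F\mapsto\binom n2-F$. A small change excludes a whole symmetry class. When $\pi$ begins with the pattern $231$ or $312$, redefine $G(\pi)$ as $\binom n2-G(\pi^{\mathrm c})$. Since $\inv(\pi)=\binom n2-\inv(\pi^{\mathrm c})$, the new statistic is still a Mahonian combination of patterns. It is unchanged on each $\pi_{a,b}$, so it has no nonnegative expression. It satisfies $\binom n2-G(\pi)=G(\pi^{\mathrm c})$ for every $\pi$, and reversal and complementation preserve nonnegative expressions. Thus no statistic in its symmetry class has one.
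\end{remark}

\end{document}
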